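\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Inf}{\mathbb{I}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}{\textsc{Matching-Size}}
\newcommand{\ams}{\textsc{Additive-Matching-Size}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pre}[theo]{Proposition}
\newtheorem{cl}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{obs}[theo]{Observation}

\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\medskip}

\title{Almost optimal streaming algorithm for matching size\\ in sparse graphs using color coding}
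\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, the space needed to estimate the size of a maximum matching of a sparse graph in one pass over a stream of edge insertions and deletions. For $n$-vertex graphs of constant arboricity $\alpha$, such as planar graphs, the best upper bound was $\tO(n^{4/5})$ (Bury and Schwiegelshohn, ESA'15; Chitnis et al., SODA'16) until McGregor (2026) improved it to $\tO(n^{2/3})$. The best lower bound for an $O(\alpha)$-approximation was $\Omega(\sqrt n)$ (Assadi et al., SODA'17).

We show that the right exponent is $4/7$. We give a linear sketch of $\tO(n^{4/7})$ bits that returns a $(1+\eps)(\alpha+2)$-approximation. If the matching size is at most $K$, then $\tO(K^{4/3})$ bits suffice. We also prove that every $\gamma$-approximation algorithm needs $\min\{K^{4/3},n^{4/7}\}/(\gamma\log n)^{O(1)}$ bits, even if the final graph is a forest. The hard streams have polynomial length and contain parallel edges at intermediate times.

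The algorithm builds on the technique that Bishnu et al.\ (ISAAC'18), following Chitnis et al., used for \textsc{Hitting-Set}: color the vertices at random and keep one witness edge for each combination of colors.
\end{abstract}

\section{Introduction}\label{sec:intro}

A streaming algorithm for a graph problem knows the vertex set, sees the edges as a sequence of updates, and keeps only a short summary of them. For a sparse graph, a maximum matching can be almost as long to write down as the graph itself. The natural goal is then to estimate the \emph{size} of a maximum matching in space much smaller than the number of vertices.

Esfandiari et al.~\cite{EHLMO} began the study of this problem for planar graphs and, more generally, for graphs of bounded arboricity. If edges are only inserted, a constant factor approximation is now known to need only polylogarithmic space~\cite{CJMM,MV}. If edges can also be deleted, the space complexity has been open since 2015. The known exponents are $1/2$ from below~\cite{AKL} and $2/3$ from above~\cite{McG}. In this paper we close the gap.

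Our starting point is the \textsc{Hitting-Set} algorithm of Bishnu et al.~\cite{BGKMS}, which is based on a sampling procedure of Chitnis et al.~\cite{CCE}. It colors the vertices with $O(k)$ colors and asks for one witness hyperedge for each tuple of colors. If there is a hitting set of size $k$, a few repetitions recover every hyperedge that contains no core of a large sunflower, and the relevant large sunflowers keep many of their petals. For graphs this takes about $k^2$ witnesses. We apply the technique to small and unbalanced pairs of vertex sets. This lets us sample edges and estimate degrees as if the large cores were absent, and about $k^{4/3}$ witnesses turn out to be enough.

\subsection{The streaming model}\label{sec:model}

A \emph{dynamic stream} on the vertex set $V=[n]$ is a sequence of $n^{O(1)}$ updates. Each update inserts or deletes one copy of an edge, and no multiplicity is ever negative. The final graph $G$ is simple. Every promise refers to $G$ only, and the intermediate multigraphs are arbitrary. The algorithm is randomized and reads the stream once, and its cost is the number of bits it stores. It is a \emph{linear sketch} if it stores only its random choices and linear functions of the vector of edge multiplicities.

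We write $\mu(G)$, or $\mu$, for the size of a maximum matching. A graph has \emph{arboricity} at most $\alpha$ if it is a union of $\alpha$ forests; any $x$ of its vertices then span at most $\alpha x$ edges. Planar graphs have arboricity at most $3$. The notation $\tO(\cdot)$ hides factors polynomial in $\alpha$, $1/\eps$ and $\log n$, where $\eps\in(0,1)$ is the accuracy parameter.

\subsection{Problem definition and our results}\label{sec:results}

We state the problem with a parameter $K\in[n]$. The usual version, with no bound on the matching size, is the case $K=n$.

\defproblem{$\gamma$-\ms}{Integers $\alpha$ and $K$, and a dynamic stream whose final graph $G$ has arboricity at most $\alpha$ and satisfies $\mu(G)\le K$.}{A number between $\mu(G)$ and $\gamma\,\mu(G)$.}

\begin{theo}[Upper bound]\label{theo:upper}
For $\gamma=(1+\eps)(\alpha+2)$, there is a linear sketch of $\tO(\min\{K^{4/3},n^{4/7}\})$ bits that solves $\gamma$-\ms{} with high probability.
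\end{theo}

\begin{theo}[Lower bound]\label{theo:lower}
There is an absolute constant $c$ such that the following holds for all sufficiently large $n$, all $K\in[n]$ and all $\gamma\ge1$. Every algorithm that solves $\gamma$-\ms{} on forests with probability at least $2/3$ uses at least $\min\{K^{4/3},n^{4/7}\}/(\gamma\log n)^{c}$ bits.
\end{theo}

Thus, for all constants $\alpha\ge1$ and $\gamma>\alpha+2$, the space complexity is $\widetilde\Theta(n^{4/7})$. For planar graphs it is $n^{4/7\pm o(1)}$ for every approximation factor from $5+\eps$ to $n^{o(1)}$. Theorem~\ref{theo:lower} is not restricted to linear sketches.

\subsection{Related Works}\label{sec:rel}

Bury and Schwiegelshohn~\cite{BS} and Chitnis et al.~\cite{CCE} gave $O(\alpha)$-approximations in $\tO(n^{4/5})$ space, and the factor was reduced to $(1+\eps)(\alpha+2)$ in~\cite{BGM}. Konrad et al.~\cite{KMST} obtained this factor in $\tO(n^{3/5})$ space with two passes, and in $\tO(\sqrt n)$ space with three. Our one-pass algorithm uses less space than their two-pass algorithm, while our lower bound is polynomially above their three-pass bound.

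The closest work is McGregor's one-pass algorithm with the same factor and $\tO(n^{2/3})$ space~\cite{McG}. It finds small matchings exactly using~\cite{CCE}. For larger matchings it estimates a degree statistic from~\cite{BGM}, using CountSketch~\cite{CCF} and the recursive sketches of Braverman and Ostrovsky~\cite{BO}. We use a variant of the same statistic, and for $n^{3/7}\le\mu\le n^{4/7}$ our algorithm is essentially a retuning of his. The improvement comes from the two other ranges. We make no attempt to match his dependence on $\alpha$ and $\eps$.

Esfandiari et al.~\cite{EHLMO} proved an $\Omega(\sqrt n)$ lower bound for factors below $3/2$, and bounds of the form $n^{1-O(\eps)}$ are known for the factor $1+\eps$~\cite{BS}. These hold without deletions, so they cannot extend to factors above $\alpha+2$. Assadi et al.~\cite{AKL} proved that a $\gamma$-approximation in dynamic streams needs $\Omega(\sqrt n/\gamma^{5/2})$ bits on graphs of arboricity $O(\gamma)$. Their bound passes through a general reduction to linear sketches, and so, like ours, it uses parallel edges at intermediate times. We know of no earlier polynomial lower bound for a fixed arboricity and an arbitrarily large constant factor.

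Our lower bound borrows two ideas. Hiding a matching among many edges with a small vertex cover appears in~\cite{AKLY,DK}. Padding a stream with independent random vectors, so that an arbitrary algorithm behaves like a linear one, follows Hosseini et al.~\cite{HLY}; see also~\cite{LNW}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and develops the color coding tool. Theorem~\ref{theo:upper} is proved in Section~\ref{sec:algo} and Theorem~\ref{theo:lower} in Section~\ref{sec:lower}; these two sections are independent of each other. Section~\ref{sec:concl} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

The neighborhood of a vertex $v$ in $G$ is $\Gamma(v)$, its degree is $d(v)$, and its degree in a subgraph $G'$ is $d_{G'}(v)$. We write $e(A)$ for the number of edges inside $A\subseteq V$. For $A,B\subseteq V$, not necessarily disjoint, $E(A,B)$ is the set of ordered pairs $(u,v)\in A\times B$ such that $uv$ is an edge. We put $x^+=\max\{x,0\}$. Logarithms are binary. \emph{High probability} means probability at least $1-n^{-c}$ for any prescribed constant $c$.

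\begin{pre}\label{pre:sketch}
Let $x$ be an integer vector whose dimension and entries are polynomially bounded in $n$. There are linear sketches that do the following with high probability.
\begin{itemize}
\item[(i)] \emph{\cite{JST}} With $\tO(1)$ bits, return a nonzero coordinate of $x$ (a \emph{witness}), or report that $x=0$.
\item[(ii)] \emph{(CountSketch~\cite{CCF})} With $\tO(w)$ bits, estimate every coordinate within $\|x'\|_2/\sqrt w$, where $x'$ is $x$ without its $w$ entries of largest absolute value. In particular, $x$ is recovered if it has at most $w$ nonzero entries.
\end{itemize}
\end{pre}

\begin{pre}[\cite{BR}]\label{pre:chernoff}
Let $X$ be a sum of $\ell$-wise independent random variables in $[0,1]$, where $\ell$ is a sufficiently large multiple of $\log n$. Then $|X-\E X|=O(\sqrt{\E X\cdot\log n}+\log n)$ with high probability.
\end{pre}

\subsection{Technical preliminary}

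The next lemma is the color coding argument of~\cite{BGKMS,CCE} for graphs, with a separate number of colors on each side. Part~(a) recovers the edges that avoid large cores. Part~(b) says that a large sunflower, which in a graph is a star, keeps many petals.

\begin{lem}\label{lem:witness}
Let $S$ be a vertex cover of $G$, unknown to the algorithm. Let $A,B\subseteq V$ and integers $a,b\ge1$ be given before the stream, with $|A\cap S|\le a$ and $|B\cap S|\le b$. A linear sketch of $\tO(ab)$ bits returns, with high probability, a set $\widehat E\subseteq E(A,B)$ such that:
\begin{itemize}
\item[(a)] $\widehat E$ contains every $(u,v)\in E(A,B)$ with $|\Gamma(u)\cap B|\le b$ and $|\Gamma(v)\cap A|\le a$;
\item[(b)] if $u\in A$ has at least $z$ neighbors in $B\setminus S$, for an integer $z\le b$, then at least $z/2$ pairs of $\widehat E$ have first coordinate $u$.
\end{itemize}
\end{lem}

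\begin{proof}
Color $A$ with $32a$ colors and, separately, $B$ with $32b$ colors, using pairwise independent hash functions. For each pair of colors, keep a witness among the elements of $E(A,B)$ with these colors. Let $\widehat E$ consist of the witnesses from $O(\log n)$ independent rounds. It suffices to show that each requirement is met in one round with probability at least $1/2$.

(a) With probability at least $7/8$, no other vertex of $A\cap(S\cup\Gamma(v))$ has the color of $u$, and no other vertex of $B\cap(S\cup\Gamma(u))$ has the color of $v$. Suppose that $(u',v')\in E(A,B)$ has the colors of $(u,v)$. One of $u',v'$ lies in $S$, say $u'$, and so $u'=u$. Then $v'\in\Gamma(u)$, and so $v'=v$. Hence $(u,v)$ is the only possible witness for its colors.

(b) Fix a set $Z$ of $z$ such neighbors. Call $v\in Z$ \emph{lonely} if no other vertex of $Z\cup(B\cap S)$ has its color. Each $v\in Z$ is lonely with probability at least $15/16$. So, with probability at least $1-\frac18-\frac1{32}$, half of $Z$ is lonely and no other vertex of $A\cap S$ has the color of $u$. For a lonely $v$, the witness $(u',v')$ for the colors of $(u,v)$ has $v'\notin S$. Therefore $u'\in S$, and $u'=u$. Different lonely vertices give different witnesses.
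\end{proof}

\section{Algorithm for \ms}\label{sec:algo}

Theorem~\ref{theo:upper} follows from an algorithm with additive error.

\defproblem{\ams}{A power of two $k\le 2n$, and a dynamic stream whose final graph has arboricity at most $\alpha$ and satisfies $\mu\le k$.}{A number between $\mu-\eps k$ and $(1+\eps)(\alpha+2)\mu+\eps k$.}

\begin{theo}\label{theo:additive}
A linear sketch of $\tO(\min\{k^{4/3},n^{4/7}\})$ bits solves \ams{} with high probability. The space bound holds whether or not $\mu\le k$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
Apply Theorem~\ref{theo:additive} with accuracy $\eps'=\eps/20$ for $k=1,2,4,\dots,2^{\lceil\log K\rceil}$ in parallel, and call the outputs $Z_k$. The promise $\mu\le k$ holds for the largest $k$. If it holds for $k$ and $Z_k\le k/4$, then $\mu<k/2$. So if $Z_k\le k/4$ for all $k$, we correctly output $0$. Otherwise the promise holds for the largest $k$ with $Z_k>k/4$. For this $k$ we have $\eps'k<4\eps'Z_k$, and hence
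\[
\mu\le(1+4\eps')Z_k\le\frac{(1+4\eps')(1+\eps')}{1-4\eps'}(\alpha+2)\mu\le(1+\eps)(\alpha+2)\mu .
\]
We output $(1+4\eps')Z_k$.
\end{proof}

The proof of Theorem~\ref{theo:additive} has two ingredients.
\begin{itemize}
\item[1.] An estimator of $\mu$ in which vertices of high degree may be set aside, and in which degrees may be undercounted by the edges that color coding misses (Section~\ref{sec:estimator}).
\item[2.] Sketches for the degrees in one color class, which get cheaper as the allowed error grows. We run the coarse sketches on many classes and the fine ones on few (Sections~\ref{sec:alg} and~\ref{sec:proofs}).
\end{itemize}
Throughout this section $\tau=\alpha+1$, and $D$ is the least power of two with
\[
D\ge(6\alpha/\eps)\cdot\min\{k^{1/3},n^{1/7}\}.
\]

\subsection{An estimator that tolerates missing edges}\label{sec:estimator}

The case $H=\emptyset$ of the following lemma is due to Bury et al.~\cite{BGM}.

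\begin{lem}\label{lem:estimator}
Let $H$ be any set of vertices of degree greater than $D$. For $v\notin H$, let $d'(v)$ be any number with $d_{G-H}(v)\le d'(v)\le d(v)$. Then
\[
\Psi=e(V\setminus H)-\sum_{v\notin H}(d'(v)-\tau)^++\tau|H|
\]
satisfies $\mu\le\Psi\le(1+\eps)(\alpha+2)\mu$.
\end{lem}

\begin{proof}
Let $Y=\{v\notin H:d(v)>\tau\}$ and $Z=V\setminus(H\cup Y)$. Replacing $d'$ by $d$ can only decrease $\Psi$, so
\[
\Psi\ge e(Z)-e(Y)-|E(Y,H)|+\tau|Y\cup H|\ge e(Z)+|Y\cup H|\ge\mu .
\]
The second inequality uses $e(Y\cup H)\le\alpha|Y\cup H|$. The third holds because every edge of a matching lies inside $Z$ or meets $Y\cup H$.

For the upper bound, mark $(d_{G-H}(v)-\tau)^+$ edges at each vertex $v$ of $G-H$. The unmarked edges form a graph of maximum degree at most $\tau$, so by Vizing's theorem there are at most $(\tau+1)\mu(G-H)$ of them. Therefore $\Psi\le(\alpha+2)(\mu(G-H)+|H|)$.

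Now extend a maximum matching of $G-H$ greedily by edges between $H$ and $V\setminus H$. Let $M$ be the result and let $H'$ be the unmatched part of $H$. Then $\mu(G-H)+|H|\le\mu+|H'|$. Every neighbor of $H'$ is in $H'$ or is matched by $M$, so $D|H'|\le2\alpha(|H'|+2\mu)$. As $D\ge6\alpha/\eps$, this gives $|H'|\le\eps\mu$.
\end{proof}

\subsection{Algorithm for \ams}\label{sec:alg}

Assume $\mu\le k$. The following objects are used only in the analysis.

\begin{defi}\label{defi:large}
Let $S$ consist of the endpoints of a fixed maximum matching and all vertices of degree greater than $\tau$. A vertex is \emph{large} if its degree exceeds $2\tau k+16D$. Let $d^\circ(v)$ be the number of neighbors of $v$ that are not large, and let $G^\circ$ be the subgraph induced by $\{v:d^\circ(v)<2D\}$.
\end{defi}

The set $S$ is a vertex cover. If it has $x$ unmatched vertices, then $(\alpha+1)x\le\alpha(x+2k)$, and so $|S|\le2\tau k$. Every large vertex lies in $S$ and has at least $16D$ neighbors outside $S$. Consequently $G^\circ$ has no large vertex, its maximum degree is below $2D$, and it has at most $2D|S|$ edges.

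Choose an $O(\log n)$-wise independent coloring $V\to[k]$, with color classes $U_1,\dots,U_k$.

\begin{obs}\label{obs:balanced}
With high probability, the following hold for every $i\in[k]$.
\begin{itemize}
\item[(i)] $|U_i|=\tO(n/k)$ and $|U_i\cap S|=\tO(1)$.
\item[(ii)] Every vertex that is not large has $\tO(1)$ neighbors in $U_i$.
\item[(iii)] The degrees in $G^\circ$ of the vertices of $U_i\cap V(G^\circ)$ sum to $\tO(D)$.
\end{itemize}
\end{obs}

This follows from Proposition~\ref{pre:chernoff} and $D=\tO(k)$, with the weights $d_{G^\circ}(v)/(2D)$ for~(iii). We fix a coloring with these properties. A \emph{scale} is a power of two $\Delta\ge1$.

\begin{lem}[Proof in Section~\ref{sec:proofs}]\label{lem:degree}
For each class $U_i$ and scale $\Delta$, there are linear sketches that return, with high probability, integers $d_\Delta(v)$ for all $v\in U_i$ as follows.
\begin{itemize}
\item[(i)] With $\tO(1+n/(k\Delta^2))$ bits: \ $d(v)-\Delta<d_\Delta(v)\le d(v)$.
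\item[(ii)] If $\Delta\le D$, with $\tO(k\min\{1,D/\Delta^2\})$ bits: \ $\min\{d^\circ(v),2D\}-\Delta<d_\Delta(v)\le\min\{d(v),2D\}$.
\end{itemize}
\end{lem}

The choice of sketch, of the set $H$, and of the top scale $\Delta^*$ depends on $k$.
\begin{center}
\begin{tabular}{llccc}
\hline
Range & & Sketch & $H$ & $\Delta^*$\\
\hline
low & $k\le n^{3/7}$ & (ii) & $\{v:d_D(v)>D\}$ & $D$\\
middle & $n^{3/7}<k\le n^{4/7}$ & (i) & $\emptyset$ & least scale $\ge\sqrt k$\\
high & $k>n^{4/7}$ & (i) & $\{v:d_D(v)>D\}$ & $D$\\
\hline
\end{tabular}
\end{center}

Imagine that the sketch is run on every class at every scale $\Delta\le\Delta^*$, and condition on all these runs being correct. This fixes $H$ and the numbers $d_\Delta(v)$. In the low and high ranges, $v\in H$ implies $d(v)>D$, and $v\notin H$ implies $d^\circ(v)<2D$. Hence $G-H\subseteq G^\circ$. Since $d_1(v)$ is an integer, every $v\notin H$ satisfies
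\[
d_{G-H}(v)\le d^\circ(v)\le d_1(v)\le d(v).
\]
In the middle range $d_1=d$. So Lemma~\ref{lem:estimator} applies with $d'=d_1$ in all three ranges. Put
\[
F_\Delta(i)=\sum_{v\in U_i\setminus H}(d_\Delta(v)-\tau)^+-\tau|U_i\cap H| .
\]
As in recursive sketching~\cite{BO,McG} and multilevel Monte Carlo estimation~\cite{Giles}, we telescope over the scales:
\begin{equation}\label{eq:telescope}
\Psi=e(V\setminus H)-\sum_{i=1}^kF_{\Delta^*}(i)-\sum_{\Delta<\Delta^*}\ \sum_{i=1}^k\bigl(F_\Delta(i)-F_{2\Delta}(i)\bigr).
\end{equation}
The right-hand side has $\ell=\log\Delta^*+2$ terms: the edge count and $\ell-1$ sums over $i$. To \emph{estimate} a term will mean to find it within $\eps k/\ell$, with failure probability at most $1/(10\ell)$. For each term, the algorithm samples some classes before the stream starts, independently of all other random choices. It maintains only the sketches needed for the sampled classes.

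\begin{lem}[Proof in Section~\ref{sec:proofs}]\label{lem:terms}
Each term of~\eqref{eq:telescope} can be estimated by a linear sketch of $\tO(\min\{k^{4/3},n^{4/7}\})$ bits.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{theo:additive}]
By Lemma~\ref{lem:terms} we find $\Psi$ within $\eps k$ with probability at least $4/5$. By Lemma~\ref{lem:estimator}, this is a valid output. The valid outputs form an interval, so the median of $O(\log n)$ independent copies is valid with high probability. The sizes of all sketches are fixed in advance.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:degree} and~\ref{lem:terms}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
(i) Apply CountSketch to $(d(v))_{v\in U_i}$. Without the $\tO(1)$ entries indexed by $S$, this vector has squared norm at most $\tau^2|U_i|=\tO(n/k)$. So $\tO(1+n/(k\Delta^2))$ bits give estimates $y(v)$ with error at most $\Delta/3$. Return $\lceil y(v)-\Delta/2\rceil$.

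(ii) Let $q=\min\{1,c_0D\log n/\Delta^2\}$ for a large constant $c_0$, rounded up to a power of $1/2$. Let $B$ contain each vertex with probability $q$, with $O(\log n)$-wise independence. By Proposition~\ref{pre:chernoff}, and trivially when $q=1$, each fixed set $W$ with $|W|\le16D$ satisfies
\begin{equation}\label{eq:sample}
\bigl||W\cap B|-q|W|\bigr|\le q\Delta/3
\end{equation}
with high probability. The same proposition gives an integer $b=\tO(qk)$ that bounds $|S\cap B|$, and also $|\Gamma(u)\cap B|$ for every $u$ that is not large. We may take $b\ge\lceil4qD\rceil$. Apply Lemma~\ref{lem:witness} to $A=U_i$ and $B$, with this $b$ and with $a=\tO(1)$ from Observation~\ref{obs:balanced}(i) and~(ii). This takes $\tO(qk)$ bits. Let $y(u)$ be $1/q$ times the number of returned pairs with first coordinate $u$, and return
\[
d_\Delta(u)=\min\{\lceil y(u)-\Delta/2\rceil,\,2D\}.
\]
If $d(u)\le2D$, then~\eqref{eq:sample} gives $y(u)\le d(u)+\Delta/3$. Together with the cap at $2D$, this proves the upper bound.

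For the lower bound, first let $u$ not be large. By Lemma~\ref{lem:witness}(a), we recover all its edges to vertices of $B$ that are not large, so $y(u)\ge\min\{d^\circ(u),2D\}-\Delta/3$ by~\eqref{eq:sample}. If $u$ is large, then~\eqref{eq:sample} shows that it has at least $\lceil4qD\rceil$ neighbors in $B\setminus S$. Lemma~\ref{lem:witness}(b) then gives $y(u)\ge2D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:terms}]
We treat the sums over $i$ first, and then the edge count.

\paragraph{The sums.}
By Chebyshev's inequality, if $\frac1k\sum_ig(i)^2\le M$ with $M\ge1$, then $\sum_ig(i)$ can be estimated from $\tO(M)$ uniformly random indices. Only vertices of $S$ contribute to $F_\Delta(i)$, and each class has $\tO(1)$ of them. Evaluating $F_\Delta(i)-F_{2\Delta}(i)$ requires the sketches of $U_i$ at the scales $\Delta$, $2\Delta$ and $\Delta^*$, of which the first is the most expensive.

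In the middle and high ranges, $|F_\Delta(i)-F_{2\Delta}(i)|=\tO(\Delta)$. So the term at scale $\Delta$ costs
\[
\tO(\Delta^2)\cdot\tO\bigl(1+n/(k\Delta^2)\bigr)=\tO\bigl((\Delta^*)^2+n/k\bigr)=\tO(n^{4/7}).
\]
The sum of the $F_{\Delta^*}(i)$ obeys the same bound. In the middle range we evaluate it on all $k\le(\Delta^*)^2$ classes, and in the high range $|F_D(i)|=\tO(D)$.

In the low range, $|F_D(i)|=\tO(D)$, so this sum costs $\tO(D^2)\cdot\tO(k/D)=\tO(kD)$. For the differences, Lemma~\ref{lem:degree}(ii) gives
\[
|d_\Delta(v)-d_{2\Delta}(v)|\le2\Delta+\min\{2D,\,d(v)-d^\circ(v)\}.
\]
Large vertices lie in $S$, so $\sum_{v\in S}(d(v)-d^\circ(v))\le2e(S)=\tO(k)$. By the Cauchy--Schwarz inequality inside each class,
\[
\frac1k\sum_i\bigl(F_\Delta(i)-F_{2\Delta}(i)\bigr)^2\le\frac{\tO(1)}k\sum_{v\in S}\Bigl(\Delta^2+D\bigl(d(v)-d^\circ(v)\bigr)\Bigr)=\tO(\Delta^2+D).
\]
The cost is $\tO\bigl((\Delta^2+D)\,k\min\{1,D/\Delta^2\}\bigr)=\tO(kD)=\tO(k^{4/3})$.

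\paragraph{The edge count.}
In the middle range one counter suffices. In the other two ranges let $m_{ij}=|E(U_i\setminus H,U_j\setminus H)|$, so that $\sum_{i,j}m_{ij}=2e(V\setminus H)$. Since $G-H\subseteq G^\circ$ and $S$ is a vertex cover, Observation~\ref{obs:balanced} gives $m_{ij}=\tO(1)$ and $\sum_jm_{ij}=\tO(D)$. Draw $i_1,\dots,i_r,j_1,\dots,j_r$ independently and uniformly from $[k]$. The estimator $(k/r)^2\sum_{x,y}m_{i_xj_y}$ has mean $2e(V\setminus H)$. Two of its summands are independent unless they share $x$ or $y$, so its variance is at most
\[
\frac{k^4}{r^4}\Bigl(r^2\,\E_{i,j}m_{ij}^2+2r^3\,\E_i(\E_jm_{ij})^2\Bigr)=k^2\cdot\tO\Bigl(\frac{kD}{r^2}+\frac{D^2}r\Bigr).
\]
Hence $r=\tO(D^2+\sqrt{kD})$ is enough. The sketches at scale $D$ identify the vertices of $H$ in the sampled classes. It remains to find the edges of $G^\circ$ between these classes.

In the low range $r=\tO(k^{2/3})$. Apply Lemma~\ref{lem:witness} to each pair $(U_{i_x},U_{j_y})$ with $a=b=\tO(1)$. By part~(a) and Observation~\ref{obs:balanced}, this recovers every edge of the pair with no large endpoint. The total cost is $\tO(r^2+rk/D)=\tO(k^{4/3})$.

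In the high range $r=\tO(\sqrt{kD})$. Let $A=\bigcup_xU_{i_x}$ and $B=\bigcup_yU_{j_y}$. These sets are independent, so $\E|E(A,B)|\le2\alpha n(r/k)^2=\tO(nD/k)$. By Markov's inequality and Proposition~\ref{pre:sketch}(ii), $\tO(nD/k)$ bits recover all of $E(A,B)$ with the required probability. Since $D=\widetilde\Theta(n^{1/7})$ and $n^{4/7}<k\le2n$, the total cost is
\[
\tO\Bigl(\frac{nD}k+r\Bigl(1+\frac n{kD^2}\Bigr)\Bigr)=\tO\Bigl(\frac{nD}k+\sqrt{kD}+\frac n{k^{1/2}D^{3/2}}\Bigr)=\tO(n^{4/7}).\qedhere
\]
\end{proof}

\section{Lower bound for \ms}\label{sec:lower}

We now prove Theorem~\ref{theo:lower}; the notation of Section~\ref{sec:algo} is no longer in force. Let $t=\lceil10\log n\rceil$ and $\eta=(\gamma t)^{-20}$, and let $D$ be the largest power of two with $D^4\le\min\{K^{4/3},n^{4/7}\}/(\gamma t)^4$. We may assume that $D$ exists and $D\ge1/\eta$. Otherwise, for $c$ large enough, the theorem only asserts that one bit is needed. Put
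\[
k=D^3,\qquad L=D^4,\qquad T=\lceil\gamma t^2\rceil k,\qquad s=\eta^2D^4 .
\]
Note that $k\le K/(\gamma t)^3$ and $kL\le n/t^7$. Since $s\ge\min\{K^{4/3},n^{4/7}\}/(16(\gamma t)^{44})$, it suffices to prove the following.

\begin{theo}[Restatement of Theorem~\ref{theo:lower}]\label{theo:lower2}
For sufficiently large $n$, no algorithm with at most $2^s$ memory states solves $\gamma$-\ms{} on forests with probability $2/3$. This holds even if random bits are free and the streams have length $O(n^4\log n)$.
\end{theo}

Informally, we hide a matching of size $T$ behind two kinds of stars. Stars with $L$ leaves act as large cores. In the presence of $k$ of them, the algorithm can observe only about an $s/k^2$ fraction of the vertex pairs, which is what color coding achieves. Stars with at most $D$ leaves then produce observed edges that look like matching edges, and the fluctuation in their number conceals the matching.

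\subsection{The hard instances}

Our graphs are bipartite, with a set $R$ of $\lfloor n/2\rfloor$ \emph{rows} and a set $C$ of $\lfloor n/2\rfloor$ \emph{columns}. A \emph{cell} is an element of $R\times C$. We identify multigraphs with vectors in $\Z^{R\times C}$, and cells with unit vectors. A \emph{row star} has its center in $R$, and a \emph{column star} has its center in $C$.

Fix a \emph{template} with the following vertex-disjoint parts.
\begin{itemize}
\item For each $r\in[t]$, a graph $\Sigma_r$ made of $2k$ row stars and $2k$ column stars, each with $L$ leaves.
\item A graph $\Sigma_0$ made of $k$ row stars with $L$ leaves each. Its set of centers is $A$.
\item A set $B$ of $k$ columns.
\item The sets $I$ and $J$ of all remaining rows and columns. Each has size at least $n/3$.
\end{itemize}
The \emph{layout} $\omega$ is a uniformly random relabeling of the rows and of the columns of the template. When we fix a vertex or a cell and take an expectation over $\omega$, we mean a fixed position in the template.

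A \emph{random row star of size $d$} has a uniform center $i\in I$ and independent uniform leaves $j_1,\dots,j_d\in J$; as a vector it is the sum of the cells $(i,j_a)$. Random column stars are defined symmetrically. The \emph{scales} are $1,2,4,\dots,D$. Given $\omega$ and an integer $0\le x\le T$, let $G_x$ be the sum of the following independent parts.
\begin{itemize}
\item[(a)] Each edge of $\Sigma_0\cup\dots\cup\Sigma_t$, independently with probability $1/2$.
\item[(b)] For each scale $d$, four families of independent stars: random row stars of size $d$, random row stars of size $d-1$, and the same for columns. The number of stars in each family is Poisson with mean $k$.
\item[(c)] Independent uniform cells of $I\times B$, whose number is Poisson with mean $kD$.
\item[(d)] $x$ independent uniform cells of $I\times J$, and $T-x$ independent uniform cells of $I\times B$.
\end{itemize}

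\begin{obs}\label{obs:instance}
With probability $1-o(1)$, both $G_0$ and $G_T$ are simple forests, $\gamma\mu(G_0)<T$, and $T\le\mu(G_T)\le K$.
\end{obs}

\begin{proof}
Recall that $D\ge(\gamma t)^{20}$ and $n\ge D^7$. With probability $1-o(1)$, each family in~(b) has at most $2k$ stars and each vertex of $B$ has degree at most $2D$. The centers of all stars, together with $B$, then cover $G_0$. So $\mu(G_0)=O(tk)$, which is less than $T/\gamma$. Likewise $\mu(G_T)\le T+O(tk)\le K$. Since $T^2=o(n)$, part~(d) of $G_T$ is a matching with probability $1-o(1)$.

Part~(a) is a forest that shares no vertex with the other parts. View the other parts as $O(T)$ stars: those of~(b), one star at each vertex of $B$, and the single cells of $I\times J$ from~(d). Condition on their sizes. Each has at most $3D$ vertex slots, and the slots other than the centers in $B$ are filled independently and uniformly from $I$ or $J$. Consider the incidence multigraph between stars and vertices, with one edge for each slot. A cycle through $\ell\ge1$ stars requires $\ell$ disjoint pairs of slots to coincide. So the expected number of cycles is at most $\sum_{\ell\ge1}O(TD^2/n)^\ell=o(1)$. If there is no cycle, the sum of the stars is a simple forest.
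\end{proof}

\subsection{Proof of Theorem~\ref{theo:lower2}}

Suppose that such an algorithm exists. Let $G$ be $G_0$ or $G_T$, with probability $1/2$ each. Let $X_1,\dots,X_t$ be independent and uniform in $[n^2]^{R\times C}$. The stream inserts $X_1,\dots,X_t$ in $t$ phases and then deletes $\sum_rX_r-G$, always going through the cells in a fixed order. By Observation~\ref{obs:instance}, comparing the output with $T$ identifies the case with probability at least $2/3-o(1)$. Fix the random bits of the algorithm so that this remains true.

Let $\pi$ be the sequence of memory states at the ends of the $t$ insertion phases. The output is a function of $\pi$ and $G-\sum_rX_r$. Given $\pi$, the vectors $X_r$ are independent of each other and of $(\omega,G)$. Each is uniform on the set of vectors that lead from state $r-1$ to state $r$ of $\pi$. Call $\pi$ \emph{typical} if all these sets have density at least $2^{-s}/(100t)$ in $[n^2]^{R\times C}$. From any state there are at most $2^s$ next states, so $\pi$ is typical with probability at least $0.99$.

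From now on we fix a typical $\pi$ and condition on it. For signed measures on $\Z^{R\times C}$, we write $\|\cdot\|$ for the $\ell_1$ norm and $*$ for convolution. Let $\delta_z$ be the point mass at $z$, and let $\partial_z=\delta_z-\delta_0$. For a set $Y$ of cells, $\partial(Y)$ is the average of $\partial_e$ over $e\in Y$. Let $\Lambda$ be the law, given $\omega$, of the sum of parts (a), (b), (c) and $-\sum_rX_r$.

\begin{lem}[Proof in Section~\ref{sec:step}]\label{lem:step}
$\E_\omega\bigl\|\bigl(\partial(I\times J)-\partial(I\times B)\bigr)*\Lambda\bigr\|=O(t^2\eta^{1/4}/k)$.
\end{lem}

Let $\Lambda_x$ be the law of $G_x-\sum_rX_r$ given $\omega$. Then $\Lambda_{x+1}-\Lambda_x$ is the measure in Lemma~\ref{lem:step}, convolved with a probability measure. Such a convolution does not increase the norm, so
\[
\E_\omega\|\Lambda_T-\Lambda_0\|=O(Tt^2\eta^{1/4}/k)=O(\gamma t^4\eta^{1/4})=o(1).
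\]
Hence the output identifies the case with probability at most $1/2+0.01+o(1)$. This contradiction proves Theorem~\ref{theo:lower2}. \qed

\medskip
It remains to prove Lemma~\ref{lem:step}. We first collect some facts about translates of a measure, and then bound what the algorithm can observe.

\subsection{Translates of a measure}

For a probability measure $P$, put $\psi=\sqrt P$, $\psi_z=\sqrt{\delta_z*P}$ and $h_P(z)=\|\psi_z-\psi\|_2$. Up to normalization, this is the Hellinger distance between $P$ and its translate. We use the standard properties
\[
h_P(-z)=h_P(z),\qquad h_P(z+z')\le h_P(z)+h_P(z'),\qquad h_{P*P'}\le h_P,\qquad\|\partial_z*P\|\le2h_P(z),
\]
where $P'$ is any probability measure, and the following two known inequalities.

\begin{pre}\label{pre:hell}
\begin{itemize}
\item[(i)] \emph{\cite{BJKS}} If $W$ has law $P$ and $b$ is an independent fair bit, then $h_P(z)^2\le2\,\Inf(b;W+bz)$, where $\Inf$ denotes mutual information.
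\item[(ii)] For independent uniform signs $\xi_a$, \ $\E\,h_P(\sum_a\xi_az_a)^2\le\sum_ah_P(z_a)^2$.
\end{itemize}
\end{pre}

Part~(ii) is Enflo's inequality~\cite{Enflo}. It states that a map $F$ from a discrete cube to a Hilbert space satisfies $\E\|F(\xi)-F(-\xi)\|_2^2\le\sum_a\E\|F(\xi)-F(\xi^{(a)})\|_2^2$, where $\xi^{(a)}$ is $\xi$ with coordinate $a$ flipped. We apply it with $F(\xi)$ equal to the translate of $\psi$ by $\sum_{a:\xi_a=1}z_a$.

The next observation is the reason for having $t$ phases.

\begin{obs}\label{obs:dominate}
Let $P=P_1*\dots*P_t$ with $h_{P_r}(z)\le1/2$ for all $r$. Then there is a function $u_z$ with $0\le u_z\le t$ and $\|\delta_z*P-u_zP\|\le2^{-t}$.
\end{obs}

\begin{proof}
Let $\kappa_r=\min\{\delta_z*P_r,P_r\}$, and define $\kappa_r'$ by $\delta_z*P_r=\kappa_r+\delta_z*\kappa_r'$. Both $\kappa_r$ and $\kappa'_r$ lie between $0$ and $P_r$, and $\|\kappa_r'\|=\frac12\|\partial_z*P_r\|\le\frac12$. Applying this decomposition for $r=1,\dots,t$ in turn gives
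\[
\delta_z*P=\sum_{r=1}^t\kappa_1'*\dots*\kappa_{r-1}'*\kappa_r*P_{r+1}*\dots*P_t\;+\;\delta_z*\kappa_1'*\dots*\kappa_t' .
\]
Each term of the sum lies between $0$ and $P$, and the last term has norm at most $2^{-t}$.
\end{proof}

\begin{obs}\label{obs:poisson}
Let $Z$ be a random star or cell, and let $v$ be a real function of $Z$. Let $\Pi$ be the law of $Z_1+\dots+Z_N$, where the $Z_a$ are independent copies of $Z$ and $N$ is an independent Poisson variable with mean $\lambda$. Then $\|\E[v(Z)\partial_Z]*\Pi\|\le\sqrt{\E[v(Z)^2]/\lambda}$.
\end{obs}

\begin{proof}
Since $m\,\pr(N=m)=\lambda\,\pr(N=m-1)$, we have
\[
\lambda\,\E[v(Z)\partial_Z]*\Pi=\E\Bigl[\Bigl(\sum_{a\le N}v(Z_a)-\lambda\E v(Z)\Bigr)\delta_{Z_1+\dots+Z_N}\Bigr].
\]
The expression in parentheses has mean $0$ and variance $\lambda\E[v(Z)^2]$.
\end{proof}

\subsection{Large stars leave few cells visible}

For a set $Y$ of cells, let $N_Y$ contain each cell of $Y$ independently with probability $1/2$. Write $h_{r,Y}$ for the function $h$ of the law of $N_Y-X_r$.

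\begin{lem}\label{lem:stars}
Fix $r\in[t]$. Below, the stars are vertex-disjoint, have $L$ leaves each, and are placed uniformly at random.
\begin{itemize}
\item[(i)] Let $Y$ consist of $k$ row stars, and let $e$ join one of the centers to a uniform column outside $Y$. Then $\E\,h_{r,Y}(e)^2=O(s/(kL))=O(\eta^2/D^3)$. The same holds with rows and columns exchanged.
\item[(ii)] Let $Y$ consist of $k$ row stars and $k$ column stars, and let $e$ be a uniform cell with both ends outside $Y$. Then $\E\,h_{r,Y}(e)^2=O(s/k^2)=O(\eta^2/D^2)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $f(Y)=\Ent(N_Y-X_r)-\Ent(X_r)$, where $\Ent$ denotes entropy. For $e\notin Y$, the increment $f(e\mid Y)=f(Y\cup\{e\})-f(Y)$ equals $\Inf(b;N_Y-X_r+be)$. It is nonnegative, and by data processing it does not increase when $Y$ grows. So $f$ is monotone and submodular, as is well known for entropies of independent sums~\cite{Mad}. The vector $N_Y-X_r$ takes at most $(n^2+1)^{|R\times C|}$ values and $\pi$ is typical, so
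\[
0\le f(Y)\le s+\log(100t)+1\le2s .
\]
By Proposition~\ref{pre:hell}(i), it is enough to bound $\E f(e\mid Y)$.

(i) Let $a_1,\dots,a_k$ be the centers, and let $Y_p$ be the union of the first $p$ stars. Put $g_p=\E f((a_p,j)\mid Y_p)$, where $j$ is a uniform column outside $Y_p$. Add the edges of the $p$-th star to $Y_{p-1}$ one by one. At each step, given the edges so far, the next edge has the same distribution as $(a_p,j)$. By submodularity, each step increases $f$ by at least $g_p$ in expectation. Therefore
\begin{equation}\label{eq:chain}
\sum_{p=1}^kg_p\le 2s/L .
\end{equation}
By symmetry among the stars and submodularity, $\E f(e\mid Y)\le g_p$ for every $p$. This proves~(i).

(ii) Define $a_p$ and $Y_p$ as above for the row stars, and $b_q$ and $Y_q'$ likewise for the column stars. Let $Y_{p,q}=Y_p\cup Y_q'$ and $e_{pq}=(a_p,b_q)$. The pairs $(Y_{p-1,q-1},e)$ and $(Y_{p-1,q-1},e_{pq})$ have the same distribution, so $\E f(e\mid Y)\le\E f(e_{pq}\mid Y_{p-1,q-1})$. Apply submodularity to the sets $Y_{p,q-1}\cup\{e_{pq}\}$ and $Y_{p-1,q}\cup\{e_{pq}\}$, and drop $e_{pq}$ from their union by monotonicity. This gives
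\begin{align*}
f(e_{pq}\mid Y_{p-1,q-1})\le{}&\bigl[f(Y_{p,q-1})+f(Y_{p-1,q})-f(Y_{p,q})-f(Y_{p-1,q-1})\bigr]\\
&+f(e_{pq}\mid Y_{p,q-1})+f(e_{pq}\mid Y_{p-1,q}).
\end{align*}
Summed over $p,q\in[k]$, the brackets telescope to $f(Y_{k,0})+f(Y_{0,k})-f(Y_{k,k})\le2s$. Also $\E f(e_{pq}\mid Y_{p,q-1})\le\E f(e_{pq}\mid Y_p)=g_p$, and the last term is symmetric. Averaging over $p,q$ and using~\eqref{eq:chain}, we get $\E f(e\mid Y)\le2s/k^2+4s/(kL)$.
\end{proof}

For $r\in[t]$, let $P_r$ be the law of $N_{\Sigma_r}-X_r$ and let $h_r=h_{P_r}$. Put $P=P_1*\dots*P_t$ and $\rho=t\eta/D^2$.

\begin{defi}[Visible cells and quiet rows]
A cell $e$ is \emph{visible} if $h_r(e)^2>\eta$ for some $r\in[t]$, and \emph{hidden} otherwise. For a scale $d$, a row $i\in I$ is \emph{$d$-quiet} if
\begin{itemize}
\item[(Q1)] at most a $1/d$ fraction of the cells of $\{i\}\times J$ are visible, and
\item[(Q2)] a random star $z$ of size $d-1$ with center $i$ satisfies $\max_rh_r(z)\le1/2$ with probability at least $1/2$.
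\end{itemize}
Quiet columns of $J$ are defined symmetrically.
\end{defi}

All rows of $I$ and all columns of $J$ are $1$-quiet. Note that $P$ and the set of visible cells depend only on the placement of $\Sigma_1,\dots,\Sigma_t$.

\begin{lem}\label{lem:quiet}
Each cell of $I\times(J\cup B)$ is visible with probability $O(\rho)$. For each scale $d$, each row of $I$ and each column of $J$ fails to be $d$-quiet with probability $O(d\rho)$.
\end{lem}

\begin{proof}
Fix $r$, and let $Y$ consist of the first $k$ row stars and the first $k$ column stars of $\Sigma_r$. Then $h_r\le h_{r,Y}$. The first statement follows from Lemma~\ref{lem:stars}(ii), Markov's inequality and a union bound over $r$. By Markov's inequality again, (Q1) fails with probability $O(d\rho)$.

For (Q2), fix a row $i$. The leaves of $z$ fail to be distinct with probability at most $3d^2/n\le d\rho$. So fix distinct $j_1,\dots,j_{d-1}\in J$. Also fix distinct centers $j_1',\dots,j_{d-1}'$ of column stars of $\Sigma_r$ that are not in $Y$. Let $e_a=(i,j_a)$ and $e_a'=(i,j_a')$. For $z=\sum_ae_a$,
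\[
h_r(z)\le h_{r,Y}\Bigl(\sum_a(e_a-e_a')\Bigr)+\sum_ah_r(e_a').
\]
By Lemma~\ref{lem:stars}(i), the last sum has second moment $O(d^2\eta^2/D^3)=O(d\eta^2/D^2)$. Exchanging the labels of $j_a$ and $j_a'$ preserves the distribution of $\omega$, leaves $Y$ unchanged, and negates $e_a-e_a'$. So we may insert independent random signs in the first term. By Proposition~\ref{pre:hell}(ii) and Lemma~\ref{lem:stars}(ii), its second moment is at most $\sum_a\E\,h_{r,Y}(e_a-e_a')^2=O(d\eta^2/D^2)$.

Thus $\max_rh_r(z)>1/2$ has probability $O(d\rho)$ over $\omega$ and $z$ together. By Markov's inequality, (Q2) fails with probability $O(d\rho)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}\label{sec:step}

Write $\partial(Y)=\partial^{\rm hid}(Y)+\partial^{\rm vis}(Y)$, where $\partial^{\rm hid}(Y)=|Y|^{-1}\sum_{e\in Y\text{ hidden}}\partial_e$. Lemma~\ref{lem:step} follows from the next two claims and the triangle inequality.

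\begin{cl}\label{cl:hidden}
$\E_\omega\|(\partial^{\rm hid}(I\times J)-\partial^{\rm hid}(I\times B))*\Lambda\|=O(\sqrt t\,\eta^{1/4}/k)$.
\end{cl}

\begin{cl}\label{cl:visible}
$\E_\omega\|\partial^{\rm vis}(I\times B)*\Lambda\|+\E_\omega\|\partial^{\rm vis}(I\times J)*\Lambda\|=O(t^2\sqrt\eta/k)$.
\end{cl}

In both proofs we may replace $\Lambda$ by any of its convolution factors, since this can only increase a norm. Errors of order $t2^{-t}\le n^{-9}$ are absorbed by the stated bounds.

\begin{proof}[Proof of Claim~\ref{cl:hidden}]
The measure $\partial^{\rm hid}(I\times J)-\partial^{\rm hid}(I\times B)$ is the average of $\partial^{\rm hid}(A'\times B')-\partial^{\rm hid}(A'\times B)$ over all $k$-sets $A'\subseteq I$ and $B'\subseteq J$. So it suffices to treat one fixed choice of $A'$ and $B'$ in the template. Enumerate $A,A',B,B'$ as $a_p,a_p',b_q,b_q'$ with $p,q\in[k]$. The measure to be bounded is $M_1+M_2$, where
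\begin{align*}
M_1&=\partial^{\rm hid}(A'\times B')-\partial^{\rm hid}(A'\times B)-\partial^{\rm hid}(A\times B')+\partial^{\rm hid}(A\times B),\\
M_2&=\partial^{\rm hid}(A\times B')-\partial^{\rm hid}(A\times B).
\end{align*}

\emph{The term $M_1$.} We use the factor $P$ of $\Lambda$. For a hidden cell $e$, let $g_e=u_e-1$, with $u_e$ from Observation~\ref{obs:dominate}. Then $\|\partial_e*P-g_eP\|\le2^{-t}$. Moreover $|g_e|\le t$ and $\|g_eP\|\le2\sqrt\eta+2^{-t}$, so $\|g_e\|_{L^2(P)}^2\le3t\sqrt\eta$. For a visible cell put $g_e=0$. Then
\[
\|M_1*P\|\le4\cdot2^{-t}+\frac1{k^2}\Bigl\|\sum_{p,q}\bigl(g_{a_p'b_q'}-g_{a_p'b_q}-g_{a_pb_q'}+g_{a_pb_q}\bigr)\Bigr\|_{L^2(P)} .
\]
Exchange the labels within each pair $\{a_p,a_p'\}$ and each pair $\{b_q,b_q'\}$, independently with probability $1/2$. This preserves the distribution of $\omega$, and it changes neither $P$ nor the function $g_e$ attached to any cell of $R\times C$. It multiplies the summand $(p,q)$ by $\xi_p\xi_q'$, where the $\xi_p$ and $\xi_q'$ are independent uniform signs. These $k^2$ products are orthonormal, so the sum has expected squared norm at most $k^2\cdot16\cdot3t\sqrt\eta$. Hence $\E\|M_1*P\|=O(\sqrt t\,\eta^{1/4}/k)$.

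\emph{The term $M_2$.} We use a different factor of $\Lambda$, namely the law $P_0$ of $N_{\Sigma_0}-X_1$. Let $\psi=\sqrt{P_0}$. By Lemma~\ref{lem:stars}(i), $\E\|\psi_e-\psi\|_2^2=O(\eta^2/k)$ for every $e\in A\times(B\cup B')$. We have
\[
\partial_e*P_0=2\psi(\psi_e-\psi)+(\psi_e-\psi)^2 .
\]
The squares contribute $O(\eta^2/k)$ to $\E\|M_2*P_0\|$. For a column $j$, let $\phi_j=\frac1k\sum_e(\psi_e-\psi)$, with the sum over the hidden cells $e\in A\times\{j\}$. Then $\E\|\phi_j\|_2^2=O(\eta^2/k)$ for $j\in B\cup B'$. Since $\|\psi\|_2=1$, the Cauchy--Schwarz inequality bounds the remaining contribution by
\[
\frac2k\,\E\Bigl\|\sum_q(\phi_{b_q'}-\phi_{b_q})\Bigr\|_2 .
\]
Exchanging the labels of $b_q$ and $b_q'$ changes none of $\psi$, $A$ and the set of hidden cells. So we may again insert independent signs, and the sum has expected squared norm $k\cdot O(\eta^2/k)$. Hence $\E\|M_2*P_0\|=O(\eta/k)$.
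\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:visible}]
For $I\times B$, apply Observation~\ref{obs:poisson} to part~(c) of the instance, with $v$ the indicator of the visible cells. By Lemma~\ref{lem:quiet} and Jensen's inequality, the expected norm is $O(\sqrt{\rho/(kD)})=O(\sqrt{t\eta}/k)$.

For $I\times J$, fix $\omega$. For each visible cell, let $d$ be the largest scale at which its row or its column is $d$-quiet. Put the cell in the group $(d,\mathrm{row})$ if its row is $d$-quiet, and in the group $(d,\mathrm{column})$ otherwise. Consider one group, by symmetry $(d,\mathrm{row})$. Let $\chi(i,j)$ be its indicator, let $\chi(i)=\E_{j\in J}\,\chi(i,j)$, and let $\beta=\E_{i\in I}\,\chi(i)$ be its density. By (Q1), $\chi(i)\le1/d$. We show that
\begin{equation}\label{eq:group}
\bigl\|\E_{i,j}[\chi(i,j)\,\partial_{(i,j)}]*\Lambda\bigr\|\le5t\sqrt{\beta/(kd)}+2^{1-t}.
\end{equation}

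The idea is to complete the cell to a star of size $d$, which part~(b) can absorb. Let $i$ be a $d$-quiet row. If a star $z$ satisfies the condition in (Q2), then Observation~\ref{obs:dominate}, applied to $-z$, gives $\|P-\delta_z*(u_{-z}P)\|\le2^{-t}$. For such $z$, let $w_{i,z}$ be $u_{-z}$ divided by the probability in (Q2). In all other cases let $w_{i,z}=0$. Then $0\le w_{i,z}\le2t$, and for every $d$-quiet row $i$,
\[
\Bigl\|P-\sum_yP(y)\,\E_z\bigl[w_{i,z}(y)\,\delta_{y+z}\bigr]\Bigr\|\le2^{-t}.
\]
Convolve with $\chi(i,j)\partial_{(i,j)}$ and average over $i$ and $j$. Up to an error of norm $2^{1-t}$, the measure $\E_{i,j}[\chi(i,j)\partial_{(i,j)}]*P$ equals
\[
\sum_yP(y)\,\delta_y*\Bigl(\E_{i,z,j}\bigl[\chi(i,j)\,w_{i,z}(y)\,\partial_{z+(i,j)}\bigr]-\E_{i,z}\bigl[\chi(i)\,w_{i,z}(y)\,\partial_z\bigr]\Bigr).
\]
Fix $y$. In the first expectation, $z+(i,j)$ is a random row star of size $d$, with leaves $j_1,\dots,j_d$. Its vector does not depend on the order of the leaves, so we may replace the weight by its average $v$ over all orders. Then $0\le v\le\frac{2t}d\sum_a\chi(i,j_a)$, and
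\[
\E v^2\le\frac{4t^2}{d^2}\,\E_i\bigl[d\,\chi(i)+d^2\chi(i)^2\bigr]\le\frac{8t^2\beta}d .
\]
In the second expectation, $z$ is a random row star of size $d-1$, and the weight has second moment at most $4t^2\E_i\chi(i)^2\le4t^2\beta/d$. The convolution of $P$ with the laws of the two corresponding families in part~(b) is a factor of $\Lambda$. Applying Observation~\ref{obs:poisson} to each expectation, and averaging over $y$, proves~\eqref{eq:group}.

Finally, we take expectations over $\omega$, using Lemma~\ref{lem:quiet}. For $d=D$ we have $\E\sqrt\beta=O(\sqrt\rho)$. For $d<D$, neither the row nor the column of a cell in the group is $2d$-quiet. So $\beta\le\beta_I\beta_J$, where $\beta_I$ and $\beta_J$ are the fractions of such rows in $I$ and such columns in $J$. Hence $\E\sqrt\beta\le\frac12\E[\beta_I+\beta_J]=O(d\rho)$. Summing~\eqref{eq:group} over all groups gives
\[
O\Bigl(t\sqrt{\frac\rho{kD}}+\sum_{\text{scales }d<D}t\rho\sqrt{\frac dk}\Bigr)=O\Bigl(\frac{t^{3/2}\sqrt\eta}{D^3}+\frac{t^2\eta}{D^3}\Bigr)=O\Bigl(\frac{t^2\sqrt\eta}k\Bigr).\qedhere
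\]
\end{proof}

\section{Conclusion}\label{sec:concl}

We showed that estimating the matching size of a graph of constant arboricity $\alpha$, within any constant factor above $\alpha+2$, takes $\widetilde\Theta(n^{4/7})$ bits in one pass over a dynamic stream. Under the promise $\mu\le K$, it takes $\widetilde\Theta(\min\{K^{4/3},n^{4/7}\})$ bits. Our hard instances have matching size about $n^{3/7}$. This is the point where the cost $\mu^{4/3}$ of avoiding the large cores by color coding meets the cost $n/\mu$ of subtracting their degrees by CountSketch.

Three questions remain. First, our hard streams use parallel edges at intermediate times, and we do not know whether the lower bound holds when every intermediate graph must be simple. Second, the exponent for two passes is unknown; it is now at most $4/7$, while three passes achieve $1/2$~\cite{KMST}. Third, we have not determined the right dependence on $\alpha$ and $\eps$.

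\end{document}
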